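\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\,\mathrm d}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\wass}{\mathsf W_1}
\newcommand{\prob}{\mathscr P_1}

\begin{document}

\title[A short proof of Vlasov--Poisson stability]{A short proof of stability for the Vlasov--Poisson system in localized Yudovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Crippa, Inversi, Saffirio and Stefani on the uniqueness and $1$-Wasserstein stability of Lagrangian solutions of the Vlasov--Poisson system with spatial density in a uniformly-localized Yudovich space.
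The proof rests on a pointwise inequality for the kernel, a bound on a Riesz potential given by H\"older's inequality, and an energy estimate for one scalar function.
It needs neither a modulus of continuity for the force field nor a well-posedness theory for the characteristics, and it removes the concavity assumption from the original statement.
Both signs of the interaction are allowed, in the classical and in the relativistic case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Framework}

Let $d\ge1$, $T\in(0,+\infty)$ and $\kappa\in\{-1,+1\}$. We study the \emph{Vlasov--Poisson system}
\begin{equation}\label{eq:vp}
\left\{
\begin{array}{l}
\partial_tf+F(v)\cdot\nabla_xf+E_f\cdot\nabla_vf=0\quad\text{in }(0,T)\times\R^{2d},\qquad f(0,\cdot)=f_0,\\[1.5ex]
E_f=\kappa\,K*\rho_f,\qquad
\rho_f=\displaystyle\int_{\R^d}f\di v,\qquad
K(x)=\dfrac{x}{|x|^d},
\end{array}
\right.
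\end{equation}
where $F\colon\R^d\to\R^d$ is $1$-Lipschitz.
The classical system has $F(v)=v$ and the relativistic one has $F(v)=v/\sqrt{1+|v|^2}$.

For $F(v)=v$, global solutions were constructed by Ukai--Okabe~\cite{UO78} for $d=2$, and by Pfaffelmoser~\cite{P92} and Lions--Perthame~\cite{LP91} for $d=3$.
Loeper~\cite{L06} proved uniqueness when $\rho_f$ is bounded.
Miot~\cite{M16} reached the growth $\|\rho_f\|_{L^p}\lesssim p$ by using that the characteristics solve a second-order equation, and Holding--Miot~\cite{HM18} obtained stability estimates when $\|\rho_f\|_{L^p}\lesssim p^{1/\alpha}$, $\alpha\ge1$.
Crippa, Inversi, Saffirio and Stefani~\cite{CISS} then treated general growth rates under an Osgood condition, which admits for instance $p(\log p)^2$.
Junn\'e--Rege~\cite{JR25} gave another proof, valid also for Wasserstein distances of higher order, by means of Iacobelli's kinetic distance~\cite{I22} and under further assumptions on the growth rate.
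Some restriction is necessary: for $d=3$, Huang--Wu--Xiong~\cite{HWX26} recently constructed distinct Lagrangian solutions with the same datum and finite velocity moments of every order.

The purpose of this note is to give a simpler proof of the stability theorem~\cite[Th.~1.6]{CISS}.
The existence theorem~\cite[Th.~1.7]{CISS} is an independent application of~\cite{LP91} and is not revisited here.

\subsection{Yudovich spaces and Lagrangian solutions}

Fix a non-decreasing \emph{growth function} $\Theta\colon[1,+\infty)\to(0,+\infty)$.
The \emph{uniformly-localized Yudovich space} $Y^\Theta_\ul(\R^d)$ is defined by the norm
\begin{equation*}
\|\rho\|_{Y^\Theta_\ul}=\sup_{p\ge1}\,\sup_{x\in\R^d}\frac{\|\rho\|_{L^p(B_1(x))}}{\Theta(p)}.
\end{equation*}
As in~\cite{CISS}, for $0<r<e^{-d-1}$ we set
\begin{equation*}
\varphi_\Theta(r)=r\,|\log r|\,\Theta(|\log r|),
\qquad
\Phi_\Theta(r)=\int_0^r\varphi_\Theta(s)\di s,
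\end{equation*}
and we consider the \emph{second-order Osgood condition}
\begin{equation}\label{eq:osgood}
\int_{0^+}\frac{\mathrm dr}{\sqrt{\Phi_\Theta(r)}}=+\infty.
\end{equation}

\begin{definition}[Admissible Lagrangian solution]\label{def:sol}
A function $f\in L^\infty([0,T];L^1(\R^{2d}))$ with $\rho_f\in L^\infty([0,T];Y^\Theta_\ul(\R^d))$ is an \emph{admissible Lagrangian solution} of~\eqref{eq:vp} if $f(t,\cdot)=\Gamma(t,\cdot)_\#f_0$ for all $t\in[0,T]$, for some measurable map $\Gamma=(X,V)$ whose trajectories are absolutely continuous and solve
\begin{equation}\label{eq:ode}
\dot X=F(V),\qquad\dot V=E_f(t,X),\qquad(X,V)(0)=(x,v).
\end{equation}
\end{definition}

Every admissible Lagrangian weak solution in the sense of~\cite[Def.~1.4]{CISS} is of this type.

\subsection{Lagrangian stability}

We identify densities with measures and write $\prob(\R^{2d})$ for the set of probability measures with finite first moment.
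The \emph{$1$-Wasserstein distance} $\wass(\mu_1,\mu_2)$ is the infimum of $\EE|Z_1-Z_2|$ over all pairs of random variables with laws $\mu_1$ and $\mu_2$.

\begin{theorem}[Lagrangian stability]\label{res:main}
Assume~\eqref{eq:osgood} and let $M>0$.
There is a continuous function $\Omega\colon[0,+\infty)\to[0,+\infty)$ with $\Omega(0)=0$, depending only on $d$, $\Theta$, $T$ and~$M$, for which the following holds.
If $f_1,f_2$ are admissible Lagrangian solutions of~\eqref{eq:vp} with data $f_0^1,f_0^2\in\prob(\R^{2d})$ and $\|\rho_{f_i}\|_{L^\infty([0,T];Y^\Theta_\ul)}\le M$ for $i=1,2$, then $f_i(t,\cdot)\in\prob(\R^{2d})$ for all $t\in[0,T]$ and
\begin{equation*}
\sup_{t\in[0,T]}\wass\big(f_1(t,\cdot),f_2(t,\cdot)\big)\le\Omega\big(\wass(f_0^1,f_0^2)\big).
\end{equation*}
In particular, each datum in $\prob(\R^{2d})$ has at most one admissible Lagrangian solution.
\end{theorem}

The modulus is explicit. Letting
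\begin{equation}\label{eq:omega}
\omega(r)=r+\inf_{p\ge2d}\sqrt{p\,\Theta(p)}\;r^{1-\frac dp},
\qquad
G(r)=\int_1^r\frac{\mathrm ds}{\omega(s)},
\end{equation}
one can take, for a constant $C=C(d,M,\Theta(1))$,
\begin{equation}\label{eq:Omega}
\Omega(\delta)=C\,\omega\Big(G^{-1}\big(G(\delta)+CT\big)\Big)\quad\text{for }\delta>0,
\qquad\Omega(0)=0.
\end{equation}
Since $\omega\lesssim\sqrt{\Phi_\Theta}$ near the origin, see~\eqref{eq:compare}, this retains the rate of~\cite{CISS} up to constants.

Theorem~\ref{res:main} is~\cite[Th.~1.6]{CISS} without the assumption that $\varphi_\Theta$ be continuous and concave.
The modulus is denoted there by $\Omega_{\Theta,T}$, and its dependence on $M$, which enters through~\cite[Prop.~3.1]{CISS}, is left implicit.
This dependence cannot be removed, see Section~\ref{subsec:M}.

\subsection{Comparison with earlier proofs}

We keep the general scheme of~\cite{M16,HM18,CISS}.
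Two solutions are coupled along their characteristics, following Dobrushin~\cite{D79}, and the mean distance is bounded by a function $u$ that satisfies a second-order inequality.
That inequality is multiplied by $u'$ and integrated, an idea we take from Miot~\cite{M16}.
The simplification comes from two changes.

\emph{The two forces are compared in one step.}
The proofs in~\cite{M16,HM18,CISS} first estimate $\int|K(x-z)-K(y-z)|\,\rho(z)\di z$ by cutting $\R^d$ into regions that depend on $|x-y|$.
They then split the difference of the forces into two terms, each treated by its own argument.
We apply a pointwise inequality directly to the difference of the forces between two coupled pairs of particles.
By symmetry, the only integral left to estimate is a Riesz potential of the density at a single point.

\emph{The exponent $p$ is chosen between the two integrations in time.}
In~\cite{HM18,CISS} one works from the start with the modulus $\varphi_\Theta$, which amounts to taking $p=|\log|x-y||$ before averaging, and Jensen's inequality then requires $\varphi_\Theta$ to be concave.
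In~\cite{M16} and~\cite[Sec.~2]{HWX26} the exponent stays fixed through both integrations and is then sent to infinity, which gives uniqueness for linear growth.
We average and integrate once with $p$ fixed, so that only powers appear, and we optimize before integrating again.

The individual tools are classical.
Interpolated pointwise bounds such as Lemma~\ref{res:kernel} are a known route to the H\"older continuity of potentials, compare~\cite[Sec.~10.2]{LL01}.
The case $\e=0$ of that lemma and the use of independent copies are standard in the mean-field theory of less singular forces, see for instance~\cite{HJ15}.
Defining an Osgood modulus as an infimum over $p$ goes back to Yudovich~\cite{Y95}.

\subsection{Organization of the paper}

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{res:main} and uses no result from the works cited above.
Section~\ref{sec:compl}, which is not needed for that proof, discusses the characteristics, the generalized systems of~\cite{CISS} and the role of~$M$.

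\section{Proof of the main result}\label{sec:proof}

Below, $C$ is a constant depending only on $d$, $M$ and $\Theta(1)$, which may change from line to line. We agree that $0^0=1$.

\subsection{Two estimates on the kernel}

\begin{lemma}[Pointwise bound]\label{res:kernel}
For all $a,b\in\R^d\setminus\{0\}$ and $\e\in[0,1]$,
\begin{equation*}
|K(a)-K(b)|\le(d+1)\,|a-b|^{1-\e}\big(|a|^{\e-d}+|b|^{\e-d}\big).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $s=|a|/|b|\le1$.
Then $|a|^d\,(K(a)-K(b))=a-s^db$ has length at most $2|a|$.
Its length is also at most $|a-b|+(1-s^d)|b|\le(d+1)|a-b|$, because $(1-s^d)|b|\le d(1-s)|b|=d(|b|-|a|)$.
Hence it is at most $(d+1)\,|a-b|^{1-\e}|a|^\e$.
\end{proof}

\begin{lemma}[Riesz potential]\label{res:riesz}
Let $\rho$ be a probability density with $\|\rho\|_{Y^\Theta_\ul}\le M$.
If $p\ge2d$ and $\e=2d/p$, then
\begin{equation*}
\int_{\R^d}|x-y|^{\e-d}\rho(y)\di y\le C\,p\,\Theta(p)\quad\text{for all }x\in\R^d.
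\end{equation*}
\end{lemma}

\begin{proof}
The integral over $\R^d\setminus B_1(x)$ is at most $1$.
With $p'=\frac p{p-1}$ we have $(\e-d)p'=\frac d{p-1}-d$, and so $\int_{B_1}|z|^{(\e-d)p'}\di z=(p-1)|B_1|$.
By H\"older's inequality, the integral over $B_1(x)$ is at most $M\Theta(p)\,\big((p-1)|B_1|\big)^{1/p'}\le C\,p\,\Theta(p)$.
\end{proof}

\subsection{A second-order inequality}

\begin{lemma}[Energy estimate]\label{res:energy}
Assume~\eqref{eq:osgood}.
Then, for any $C>0$, formula~\eqref{eq:Omega} defines a continuous function on $[0,+\infty)$.
Moreover, if $u\in W^{2,\infty}([0,T])$ satisfies $u(0)=u'(0)=\delta>0$ and
\begin{equation}\label{eq:second}
0\le u''\le A\,p\,\Theta(p)\,u^{1-\frac{2d}p}\quad\text{a.e., for every }p\ge2d,
\end{equation}
then $u+u'\le\Omega(\delta)$ on $[0,T]$, where the constant in~\eqref{eq:Omega} is $2+\sqrt{2A}$.
\end{lemma}

\begin{proof}
The function $\omega$ in~\eqref{eq:omega} is concave and non-decreasing, and $r\le\omega(r)\le r+\sqrt{2d\,\Theta(2d)\,r}$.
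Thus $\omega$ is continuous on $[0,+\infty)$, $\omega(0)=0$ and $G(+\infty)=+\infty$.
For $0<r<e^{-2d}$ we choose $p=|\log r|$.
Then $r^{-d/p}=e^d$ and $\varphi_\Theta(s)\ge s\,p\,\Theta(p)$ for $0<s\le r$, whence
\begin{equation}\label{eq:compare}
\omega(r)\le C\,r\sqrt{p\,\Theta(p)}\le C\sqrt{\Phi_\Theta(r)}.
\end{equation}
By~\eqref{eq:osgood}, $G(0^+)=-\infty$.
So $G$ is an increasing homeomorphism of $(0,+\infty)$ onto $\R$, and the first claim follows.

Now fix $p\ge2d$ and note that $u,u'\ge\delta$.
We multiply~\eqref{eq:second} by $2u'$ and integrate. Since $2-\frac{2d}p\ge1$, we obtain
\begin{equation*}
u'(t)^2\le\delta^2+2A\,p\,\Theta(p)\,u(t)^{2-\frac{2d}p}\quad\text{for all }t\in[0,T].
\end{equation*}
For each $t$ we take square roots, use $\delta\le u(t)$ and minimize over $p$.
This gives $u'\le B\,\omega(u)$ with $B=1+\sqrt{2A}$, that is, $(G\circ u)'\le B$.
Therefore $u\le G^{-1}(G(\delta)+BT)$ and $u+u'\le(1+B)\,\omega(u)\le\Omega(\delta)$.
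\end{proof}

\subsection{Proof of Theorem~\ref{res:main}}

Write $\rho_i=\rho_{f_i}$ and $E_i=E_{f_i}$, and let $\Gamma_i$ be as in Definition~\ref{def:sol}.
Each $f_i(t,\cdot)$ is a probability density, being a push-forward of $f_0^i$.
Lemma~\ref{res:riesz} with $p=2d$ shows that $E_i$ is bounded.
Hence $\Gamma_i(t,\cdot)$ grows at most linearly by~\eqref{eq:ode}, and $f_i(t,\cdot)\in\prob(\R^{2d})$.

Let $\delta>\wass(f_0^1,f_0^2)$ and take random variables $Z_1,Z_2$ with laws $f_0^1,f_0^2$ and $\EE|Z_1-Z_2|\le\delta$.
Set $(X_i,V_i)(t)=\Gamma_i(t,Z_i)$, which has law $f_i(t,\cdot)$, and $D=|X_1-X_2|$.
Define $u\in W^{2,\infty}([0,T])$ by
\begin{equation}\label{eq:u}
u''(t)=\EE\big|E_1(t,X_1(t))-E_2(t,X_2(t))\big|,\qquad u(0)=u'(0)=\delta.
\end{equation}
Integrating the equation for $V$ in~\eqref{eq:ode}, and then the one for $X$, we get
\begin{equation}\label{eq:major}
\EE|V_1-V_2|\le u',\qquad\EE D\le u.
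\end{equation}

We claim that $u$ satisfies~\eqref{eq:second}.
Fix a time at which $\|\rho_i\|_{Y^\Theta_\ul}\le M$ for $i=1,2$, let $p\ge2d$ and put $\e=2d/p$.
Let $(\bar X_1,\bar X_2)$ be an independent copy of $(X_1,X_2)$ and let $\bar D=|\bar X_1-\bar X_2|$.
Since $\bar X_i$ has density $\rho_i$, we have $X_i\ne\bar X_i$ almost surely, and $E_i(t,x)=\kappa\,\EE K(x-\bar X_i)$ for every $x$.
The vectors $a=X_1-\bar X_1$ and $b=X_2-\bar X_2$ satisfy $|a-b|^{1-\e}\le D^{1-\e}+\bar D^{1-\e}$.
Consequently,
\begin{align*}
u''&\le\EE\big|K(X_1-\bar X_1)-K(X_2-\bar X_2)\big|\\
&\le(d+1)\sum_{i=1,2}\EE\Big[\big(D^{1-\e}+\bar D^{1-\e}\big)\,|X_i-\bar X_i|^{\e-d}\Big]
&&\text{by Lemma~\ref{res:kernel}}\\
&=2(d+1)\sum_{i=1,2}\EE\Big[D^{1-\e}\int_{\R^d}|X_i-y|^{\e-d}\rho_i(t,y)\di y\Big]
&&\text{by symmetry and independence}\\
&\le C\,p\,\Theta(p)\,\EE\big[D^{1-\e}\big]
&&\text{by Lemma~\ref{res:riesz}}\\
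&\le C\,p\,\Theta(p)\,u^{1-\e}
&&\text{by Jensen's inequality and~\eqref{eq:major}},
\end{align*}
which is the claim.
Lemma~\ref{res:energy} and~\eqref{eq:major} now yield
\begin{equation*}
\wass\big(f_1(t,\cdot),f_2(t,\cdot)\big)\le\EE D+\EE|V_1-V_2|\le u+u'\le\Omega(\delta)\quad\text{for all }t\in[0,T].
\end{equation*}
It remains to let $\delta$ decrease to $\wass(f_0^1,f_0^2)$.
\qed

\section{Complements}\label{sec:compl}

\subsection{Uniqueness of the characteristics}

The proof above does not use that~\eqref{eq:ode} has only one solution, but this follows from the same lemmas.
Assume~\eqref{eq:osgood}, and let $\rho_f(t,\cdot)$ be a probability density with $Y^\Theta_\ul$ norm at most $M$ for a.e.\ $t$.
Let $(X_i,V_i)$, $i=1,2$, solve~\eqref{eq:ode} for the same field $E_f$, starting from points at distance less than $\delta$.
Lemmas~\ref{res:kernel} and~\ref{res:riesz} give
\begin{equation*}
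|E_f(t,X_1)-E_f(t,X_2)|\le C\,p\,\Theta(p)\,|X_1-X_2|^{1-\frac{2d}p}\quad\text{for all }p\ge2d.
\end{equation*}
Define $u$ by~\eqref{eq:u} without the expectation.
Then Lemma~\ref{res:energy} applies and $|X_1-X_2|+|V_1-V_2|\le\Omega(\delta)$ on $[0,T]$.
So the flow in Definition~\ref{def:sol} is unique and continuous.

\subsection{Generalized Vlasov--Poisson systems}

The function $u$ also handles the variants in~\cite[Sec.~2]{CISS}.
Suppose that $f_i$ is transported with $\dot X=F_i(t,X,V)$, where $F_i$ is $L$-Lipschitz in $(x,v)$, and take $\delta>\wass(f_0^1,f_0^2)+\|F_1-F_2\|_{L^\infty}$.
The bound $\EE|V_1-V_2|\le u'$ is unchanged.
Gr\"onwall's inequality along each pair of trajectories, together with $\delta\le u'$, gives
\begin{equation*}
\EE D(t)\le e^{Lt}\Big(\delta+\int_0^t\big(\delta+Lu'(s)\big)\di s\Big)\le c\,u(t),\qquad c=(1+L)\,e^{LT}.
\end{equation*}
The rest of the proof is the same, with constants that also depend on $c$.

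One may further replace $\kappa K(x-y)$ by an antisymmetric kernel $K(x,y)$.
In this setting~\cite{CISS} assumes that $\int|K(x,z)|\,\rho_i(t,z)\di z$ is bounded and that
\begin{equation*}
\int_{\R^d}|K(x,z)-K(y,z)|\,\rho_i(t,z)\di z\le\varphi(|x-y|)
\end{equation*}
for a continuous concave $\varphi\colon[0,+\infty)\to[0,+\infty)$.
Adding and subtracting $K(X_2,\bar X_1)$, as in~\cite{HM18,CISS}, we find $u''\le2\,\EE\varphi(D)\le2c\,\varphi(u)$.
Multiplication by $2u'$ then gives, with $\Phi(r)=\int_0^r\varphi(s)\di s$,
\begin{equation*}
u'\le\delta+2\sqrt{c\,\Phi(u)},
\qquad\text{hence}\qquad
\int_\delta^{u(T)}\frac{\mathrm ds}{\delta+2\sqrt{c\,\Phi(s)}}\le T.
\end{equation*}
If $\int_{0^+}\Phi^{-1/2}=+\infty$, these bounds force the $1$-Wasserstein distance, which is at most $cu+u'$, to tend to zero with $\delta$, uniformly on $[0,T]$.

\subsection{Dependence on the density bound}\label{subsec:M}

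We show that no modulus $\Omega$ works for all $M$ at once.
Take $d=2$, $\kappa=1$, $F(v)=v$ and $f_0(x,v)=h(x)\,h(v-x)$, where $h\in C_c^\infty(\R^2)$ is an even probability density.
By~\cite{UO78}, this smooth compactly supported datum has a global classical solution $f$, whose spatial density is bounded on bounded time intervals.
Let $\nu(t)$ be the velocity marginal of $f(t,\cdot)$. Since
\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\int_{\R^2}|v|^2\di\nu(t)
=2\iint\frac{x\cdot(x-y)}{|x-y|^2}\,h(x)\,h(y)\di x\di y=1,
\end{equation*}
the continuous curve $\nu$ is not constant.
Hence $\nu(\tau)\ne\nu(2\tau)$ for some $\tau>0$, for otherwise $\nu(t)=\nu(2^{-n}t)\to\nu(0)$ for every $t$.

For $\lambda>0$, the function $f^\lambda(t,x,v)=\lambda^2f(\lambda t,\lambda x,v)$ is a Lagrangian solution of unit mass with bounded spatial density on $[0,T]$, so it is admissible for every $\Theta$.
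As $\lambda\to+\infty$, its datum converges in $\wass$ to $\delta_0\otimes\nu(0)$, and therefore $\wass(f_0^\lambda,f_0^{2\lambda})\to0$.
However, at the time $t=\tau/\lambda$, which lies in $[0,T]$ for large $\lambda$,
\begin{equation*}
\wass\big(f^\lambda(t,\cdot),f^{2\lambda}(t,\cdot)\big)\ge\wass\big(\nu(\tau),\nu(2\tau)\big)>0,
\end{equation*}
and the lower bound does not depend on $\lambda$.

\end{document}
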